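# Compact Lyapunov functions and polar subspaces for arbitrary Lévy processes in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cornea and Röckner constructed compact Lyapunov functions for Lévy processes with weak second moments on Hilbert spaces, and deduced that the Cameron–Martin space is polar. We construct such functions for every Lévy process on every separable Banach space. We then characterize the polar linear subspaces in a class that contains all closed subspaces and all continuously embedded separable Banach spaces. Such a subspace can be hit only if, modulo the subspace and a compound Poisson process, the process is at most one-dimensional. For Brownian motion the characterization holds for all Borel subspaces. For jump processes it can fail for σ-compact subspaces.

## 1. Introduction

Let $E$ be a real separable Banach space. Let $X$ be a càdlàg Lévy process in $E$ with $X_0=0$, Lévy measure $M$ and exponent $\psi$, so that $\mathbb Ee^{il(X_t)}=e^{-t\psi(l)}$ for $l\in E'$. Its resolvent measure and resolvent are
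$$\mu(A)=\int_0^\infty e^{-t}\,\mathbb P(X_t\in A)\,dt,\qquad U_1f(z)=\int f(z+y)\,\mu(dy).$$

A Borel set $A$ is *hit* if $\mathbb P(X_t\in A\text{ for some }t>0)>0$. It is *polar* if none of its translates is hit. A *compact Lyapunov function* is a 1-excessive function $v:E\to[0,\infty]$ whose sets $\{v\le r\}$, $r<\infty$, are compact.

A *disc* is a nonempty compact convex symmetric set $K\subset E$. Its gauge $q_K:E\to[0,\infty]$ is lower semicontinuous. The space $E_K=\bigcup_n nK$, normed by $q_K$, is a Banach space compactly embedded in $E$.

### Previous results

Beznea, Cornea and Röckner [3, Theorems 2.7 and 3.4] constructed compact Lyapunov functions for Brownian motion on an abstract Wiener space, and for Lévy processes under the following assumptions:

* $E$ is a Hilbert space, $H\subset E$ is a dense Hilbert–Schmidt embedding of a Hilbert space, and $\psi$ is continuous for the norm of $H$;
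* $\mathbb E\,l(X_t)^2\le C(1+t^2)|l|_H^2$ for $l\in E'$;
* $\mathbb P(X_t\in H)=0$ for $t>0$.

For each $x\notin H$, their function is finite exactly on an invariant, compactly embedded subspace that contains $H$ and misses $x$. They deduced that $H$ is polar [3, Proposition 4.8], extending Carmona's Gaussian theorem [7]. In the Hilbert setting they also showed that points are polar if the laws of the $X_t$ charge no proper closed subspace [3, Proposition 4.7].

Later work treats Lyapunov functions for generalized Mehler semigroups on Hilbert spaces [2], and the confinement of the small jumps to a compactly embedded Banach space [1]. Fitzsimmons [9] showed that semipolar sets need not be polar for infinite-dimensional Brownian motion.

In $\mathbb R^d$, polarity of points was characterized by Kesten [12] and Bretagnolle [6]; see also [10]. In infinite dimensions, zero–one laws such as Janssen's [11] concern membership of a subspace at a fixed time. I know of no earlier characterization of the subspaces that are visited at random times.

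### New results

The first theorem removes all the assumptions from the construction in [3], and determines which points can be excluded. Here $L^0(\mu)$ denotes the a.e. finite functions, with convergence in measure.

**Theorem A.** *Let $X$ be any Lévy process in $E$.*

**(a)** *For a disc $K$, the following are equivalent:*

1. *$\mu(E_K)=1$;*
2. *almost surely, $\sup_{s\le t}q_K(X_s)<\infty$ for all $t$;*
3. *$E_K=\{v<\infty\}$ for a compact Lyapunov function $v$.*

*In this case every coset of $E_K$ is invariant for the process and its left limits. If moreover $q_K\in L^p(\mu)$ with $0<p<\infty$, one can take $v=U_1(q_K^p)$, and then $1+v\asymp1+q_K^p$.*

**(b)** *Let $0\le p<\infty$ and $\|\cdot\|\in L^p(\mu)$; this is no restriction when $p=0$. Every disc $K_0$ is contained in a disc $K$ with $q_K\in L^p(\mu)$.*

**(c)** *Given $x\in E$, the disc in (b) can be chosen with $x\notin E_K$ if and only if there are $l_n\in E'$ with*
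$$l_n(x)=1,\qquad \sup_{K_0}|l_n|\to0,\qquad l_n\to0\ \text{ in }L^p(\mu).\tag{1}$$

**(d)** *Suppose that*
$$\psi(l)\to0\quad\text{as}\quad\sup_{K_0}|l|\to0.\tag{2}$$
*Then (1) holds with $p=0$ for every $x\notin E_{K_0}$.*

The setting of [3] falls under the case $p=2$, with $K_0$ the unit ball of $H$.

Invariant subspaces do not detect all polar subspaces. For Brownian motion, for instance, they all contain the Cameron–Martin space. Our main result therefore needs a different argument.

Call a Borel linear subspace $L$ *convexly regular* if every nonzero finite Borel measure carried by $L$ charges some disc contained in $L$. This property does not involve $X$. By Lemma 1 it holds for closed subspaces and for continuously embedded separable Banach spaces. It also holds for nonseparable ones whose unit ball is closed in $E$, such as Hölder or BV spaces inside $L^1[0,1]$. Define
$$d(L)=\inf\{\dim F:\ F\subset E\text{ is a finite-dimensional subspace and }\mu(L+F)>0\},$$
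with $\inf\emptyset=\infty$.

**Theorem B.** *Let $X$ be any Lévy process in $E$, and let $L$ be convexly regular.*

* *If $d(L)=0$, then $L$ is not polar.*
* *If $2\le d(L)\le\infty$, then $L$ is polar.*
* *If $d(L)=1$, choose $h$ with $\mu(L\oplus\mathbb Rh)>0$. The jumps of $X$ outside $L\oplus\mathbb Rh$ have finite intensity. Deleting them leaves a process that stays in $L\oplus\mathbb Rh$, and its $h$-coordinate is a real Lévy process $Z$. The subspace $L$ is non-polar if and only if the exponent of $Z$ satisfies*
$$\int_{\mathbb R}\operatorname{Re}\frac1{1+\psi_Z(u)}\,du<\infty.\tag{3}$$

The two polarity results of [3] now become equivalences, with no moment assumptions. Throughout, the zero process counts as compound Poisson.

**Corollary C.**

**(a)** *If $H=E_{K_0}$ and (2) holds, then $H$ is polar if and only if $\mu(H)=0$.*

**(b)** *Some point of $E$ is hit if and only if $X=Zh+J$, where $h\in E$, $J$ is compound Poisson, and $Z$ is an independent real Lévy process that is zero or satisfies (3).*

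The last theorem shows that convex regularity can be dropped for Brownian motion, but not in general.

**Theorem D.**

**(a)** *For Brownian motion on an abstract Wiener space $(E,H,\gamma)$, an arbitrary Borel linear subspace $L$ is non-polar if and only if $\gamma(L+\mathbb Rh)=1$ for some $h\in E$.*

**(b)** *There are a Lévy process with bounded jumps in a Hilbert space and a non-polar σ-compact linear subspace $L$ with $d(L)=\infty$.*

The idea of Theorem B is as follows. If a translate of a disc is hit, then $\mu$ has a quasi-invariance property modulo that disc. A packing argument turns this into finite-dimensionality. This is in the spirit of the classical nonexistence of quasi-invariant measures in infinite dimensions. The packing arguments are versions of Ruzsa's covering lemma and triangle inequality; see [14].

## 2. Preliminaries

We use the strong Markov property and quasi-left-continuity of Lévy processes, the Lusin–Souslin theorem, and the compactness of the closed convex hull of a compact set in a Fréchet space. We also use three standard facts.

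**(F1)** The jumps of $X$ form a Poisson random measure with intensity $dt\otimes M$. If $M(A)<\infty$, the sum $J$ of the jumps lying in $A$ is compound Poisson, and $X-J$ is a Lévy process independent of $J$. See [1].

**(F2)** If a Borel set $A$ is hit, there is a nonzero finite measure carried by $A$ such that every Borel set it charges is hit. Indeed, the measurable section theorem gives a random time $T\in(0,\infty]$ with $\mathbb P(T<\infty)>0$ and $X_T\in A$ on $\{T<\infty\}$. Take $\mathbb P(T<\infty,\ X_T\in\cdot\,)$.

In particular, some compact subset of $A$ is hit. If $A=x+L$ with $L$ convexly regular, then $x+K$ is hit for some disc $K\subset L$.

**(F3)** (Kesten–Bretagnolle [6, 12].) A real Lévy process $Z$ that is not compound Poisson hits some point if and only if (3) holds.

**Lemma 1.** *The following subspaces are convexly regular:*

1. *$\{q<\infty\}$, for any lower semicontinuous seminorm $q:E\to[0,\infty]$;*
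2. *any separable Fréchet space continuously embedded in $E$.*

*Proof.* In the first case, a nonzero finite measure carried by the subspace charges a compact subset of some $\{q\le n\}$. The closed convex symmetric hull of that subset is a disc contained in $\{q\le n\}$.

In the second case, by Lusin–Souslin, the subspace is Borel and its own topology gives the same Borel sets as that of $E$. So the measure charges a set that is compact in its own topology. Take the hull in that topology. ∎

The next lemma is a pathwise form of the zero–one laws. It combines the arguments of Steinhaus and Ottaviani.

**Lemma 2.** *Let $N$ be a Borel subspace containing a disc $K$, and suppose $\mu(c+K)>0$ for some $c\in E$. Then $M(E\setminus N)<\infty$. Write $X=Y+J$, where $J$ is the sum of the jumps outside $N$. Almost surely, for every $t$, the set $\{Y_s:s\le t\}$ lies in a finite union of sets $y+4K$ with $y\in N$. In particular, $\mu(N)>0$.*

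*Proof.* Put $g(t)=1_{\{X_t\in c+K\}}$. Independence of increments gives
$$\mathbb E\int_0^\infty e^{-t}g(t)g(t+s)\,dt\le\mu(c+K)\,\mathbb P(X_s\in2K).$$
As $s\downarrow0$, the left side tends to $\mu(c+K)$, by continuity of translation in $L^1_{\rm loc}$ and dominated convergence. Hence
$$\eta(s):=\sup_{u\le s}\mathbb P(X_u\notin2K)\to0.$$

Let $I\subset[0,s]$ be finite, and let $\sigma$ be the first $t\in I$ with $X_t\notin4K$. If $\sigma=t$ and $X_s-X_t\in2K$, then $X_s\notin2K$. Therefore
$$\mathbb P(\sigma<\infty)(1-\eta(s))\le\eta(s).$$
Let $I$ increase to a dense set, and then let $s\downarrow0$. Since $4K$ is closed and paths are right-continuous, $X$ almost surely stays in $4K$ during some initial time interval. Its jumps in that interval lie in $8K\subset N$. By (F1), $M(E\setminus N)<\infty$.

Put $\tau_0=0$ and $\tau_{j+1}=\inf\{t\ge\tau_j:Y_t-Y_{\tau_j}\notin4K\}$. Since $Y=X$ near time zero, $\tau_1>0$ a.s. By the strong Markov property the successive waiting times are independent copies of $\tau_1$, until one is infinite. So $\tau_j\to\infty$. Whenever $\tau_{j+1}<\infty$, we have $Y_{\tau_{j+1}-}-Y_{\tau_j}\in4K$ and $\Delta Y_{\tau_{j+1}}\in N$. By induction $Y_{\tau_j}\in N$, which gives the covering.

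Finally, $\mathbb P(X_t\in N)\ge\mathbb P(J_t=0)>0$ for all $t$. ∎

## 3. Proof of Theorem A

The measure-theoretic parts (b) and (c) use classical ideas on compactly embedded supports and on the kernel of a measure; compare [4, 5].

**(a)** Write $q=q_K$. Clearly 2 implies 1.

Assume 1, and apply Lemma 2 with $N=E_K$ and a multiple of $K$. If $M(E\setminus N)>0$, then for every $t>0$ the process $J$ has exactly one jump by time $t$ with positive probability. On that event $X_t\notin N$, contradicting 1. So $X=Y$, and Lemma 2 gives 2. The statement about cosets follows from 2, since the sets $nK$ are closed.

Assume 1 again. Choose $r_n\ge2^n$ with $\int\min(1,q/r_n)\,d\mu\le2^{-n}$, and put
$$\Phi(s)=\sum_{n\ge1}\min(1,s/r_n),\qquad s\in[0,\infty].$$
The function $\Phi$ is increasing, continuous and subadditive. It is finite on $[0,\infty)$, and $\Phi(s)\to\Phi(\infty)=\infty$ as $s\to\infty$. Also $\int\Phi(q)\,d\mu\le1$. The potential $v=U_1(\Phi\circ q)$ is 1-excessive, and it is lower semicontinuous by Fatou's lemma. Subadditivity gives
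$$\Phi(q)-1\le v\le\Phi(q)+1.$$
So $\{v<\infty\}=E_K$, and every sublevel set of $v$ is a closed subset of a multiple of $K$. This proves 3.

If $c=\int q^p\,d\mu<\infty$, the same argument applies to $v=U_1(q^p)$, because
$$2^{-p}q^p-c\le v\le2^p(q^p+c).$$

Finally, 3 gives $\mathbb Ev(X_t)\le e^tv(0)<\infty$ for all $t$, which implies 1.

**(b)** If $f_n\to0$ in $L^p(\mu)$, then after passing to a subsequence and relabelling,
$$\sup_n2^n|f_n|\in L^p(\mu).\tag{4}$$
For $p=0$, use Borel–Cantelli. For $p>0$, arrange that $\sum_n2^{np}\int|f_n|^p\,d\mu<\infty$.

Choose finite-valued Borel maps $s_n:E\to E$ with $s_n(z)\to z$ and $\|z-s_n(z)\|\le\|z\|$. For example, take the first nearest point among the first $n$ terms of a dense sequence starting with $0$. Set $s_0=0$. By dominated convergence and (4), we may assume that
$$R(z):=\sup_{n\ge0}2^n\|z-s_n(z)\|\in L^p(\mu).$$
Let $B_n$ be the closed unit ball of the finite-dimensional span of the range of $s_n-s_{n-1}$. Then
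$$K=K_0+\sum_{n\ge1}2^{-n}B_n$$
is a disc containing $K_0$; it is compact as a continuous image of $K_0\times\prod_nB_n$. We have $z=\sum_n(s_n-s_{n-1})(z)$, and the $n$th term has norm at most $3\cdot2^{-n}R(z)$. Hence $q_K\le3R$.

**(c)** Suppose that $K$ is as in (b) and $x\notin E_K$. Separating $x$ from $nK$ gives $l_n\in E'$ with $l_n(x)=1$ and $|l_n|\le q_K/n$. These functionals satisfy (1).

Conversely, assume (1). After passing to a subsequence, the lower semicontinuous seminorm $r=\sup_n2^n|l_n|$ belongs to $L^p(\mu)$ and is at most $1$ on $K_0$. Also $r(x)=\infty$. Replace the disc $K$ of (b) by $K\cap\{r\le1\}$, whose gauge is $\max(q_K,r)$.

**(d)** Separation gives $l_n$ with $l_n(x)=1$ and $\sup_{K_0}|l_n|\le1/n$. By (2), for every $u\in\mathbb R$,
$$\int e^{iul_n}\,d\mu=\frac1{1+\psi(ul_n)}\to1.$$
So $l_n\to0$ in $\mu$-measure. ∎

## 4. Proof of Theorem B

### 4.1. Hitting a disc forces finite codimension

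**Lemma 3.** *Suppose that $x+K$ is hit, where $K$ is a disc. Then there are $\delta>0$ and a compact set $C$ with $\mu(C)>0$ such that*
$$\mu(S+x-z+K)\ge\delta\,\mu(S)\qquad\text{for all }z\in C\text{ and all compact }S.\tag{5}$$

*Proof.* Let $D_y=\inf\{t\ge0:X_t\in y+K\}$ and $\phi(y)=\mathbb Ee^{-D_y}$. The function $\phi$ is Borel. Indeed, by quasi-left-continuity it is the decreasing limit of the lower semicontinuous functions obtained by replacing $K$ with its open $1/n$-neighbourhoods.

On $\{D_y<\infty\}$ we have $X_{D_y}\in y+K$. The strong Markov property gives
$$\mu(S+y+K)\ge\mathbb E\Big[e^{-D_y}\int_0^\infty e^{-t}1_S(X_{D_y+t}-X_{D_y})\,dt;\ D_y<\infty\Big]=\phi(y)\mu(S).$$

For some $\varepsilon>0$, the process visits $x+K$ after time $\varepsilon$ with positive probability. The Markov property at time $s$ then gives $\mathbb P(\phi(x-X_s)>0)>0$ for every $s\le\varepsilon$. Hence $\mu\{z:\phi(x-z)\ge\delta\}>0$ for some $\delta>0$. Take for $C$ a compact subset of this set with positive measure. ∎

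**Proposition 4.** *If a translate of a disc $K$ is hit, then $\mu(E_K+F)>0$ for some finite-dimensional subspace $F$.*

*Proof.* Take $x$, $C$ and $\delta$ as in Lemma 3. Applying (5) four times shows that each of the sets
$$S_z=C+4(x-z)+4K,\qquad z\in C,$$
has measure at least $\delta^4\mu(C)$. Since $\mu$ is a probability measure, there is a finite maximal set $\Sigma\subset C$ for which the sets $S_f$, $f\in\Sigma$, are pairwise disjoint.

For every $z\in C$, the set $S_z$ meets some $S_f$ with $f\in\Sigma$. This gives $4(z-f)\in C-C+8K$. Hence
$$C\subset\Sigma+\tfrac14(C-C)+2K.$$
Let $\widehat C$ and $\widehat\Sigma$ be the closed convex symmetric hulls of $C$ and $\Sigma$, and put $Q=\widehat\Sigma+2K$. The disc $Q+\frac12\widehat C$ contains $C$, so
$$\widehat C\subset Q+\tfrac12\widehat C.$$
Iterating, and using the convexity of $Q$, we get $\widehat C\subset2Q+2^{-n}\widehat C$ for all $n$. Since $Q$ is closed and $\widehat C$ is bounded,
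$$C\subset2Q\subset\operatorname{span}\Sigma+E_K.$$
Take $F=\operatorname{span}\Sigma$. ∎

### 4.2. The finite-dimensional step

The next statement goes back to Kesten and Bretagnolle. We prove it from Lemma 3, in exactly the form we need.

**Proposition 5.** *Let $Z$ be a Lévy process in $\mathbb R^d$, $d\ge2$, whose resolvent measure $m$ charges no proper linear subspace. Then $Z$ hits no point.*

*Proof.* By Lemma 2, $m$ charges no proper affine subspace. Suppose that $x$ is hit, and take $C$ and $\delta$ from Lemma 3 with $K=\{0\}$. Write $C_n$ for the $n$-fold sumset $C+\dots+C$. Iterating (5) gives
$$m(S+nx-y)\ge\delta^nm(S)\qquad(y\in C_n,\ S\text{ compact}).\tag{6}$$
Let $\Lambda=C_2-C_2$ and $\Gamma=C_4-C_4=\Lambda-\Lambda$. These sets are compact and symmetric, and $C-C\subset\Gamma$.

*Step 1: $\Gamma$ contains a ball.* By (6), the sets $C+8x-y$, $y\in C_8$, have measure bounded below. A maximal disjoint family gives a finite set $\Sigma$ with $C_8\subset\Sigma+C-C$. Therefore
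$$\Gamma+\Gamma=C_8-C_8\subset(\Sigma-\Sigma)+\Lambda.$$
Choose $r>0$ so small that the open ball $B_r$ about $0$ meets only those of these finitely many translates of $\Lambda$ that contain $0$. Such translates lie in $\Lambda-\Lambda=\Gamma$. Thus
$$(\Gamma+\Gamma)\cap B_r\subset\Gamma.\tag{7}$$

Let $V$ be a maximal linear subspace with $V\cap B_r\subset\Gamma$, and suppose that $V\ne\mathbb R^d$. The set $C$ has subsets of positive measure and arbitrarily small diameter. None of them lies in a coset of $V$. So $(C-C)\setminus V$ contains a sequence tending to $0$. Subtracting the orthogonal projections onto $V$ and using (7), we obtain nonzero vectors $w_j\in\Gamma\cap V^\perp$ with $w_j\to0$.

We may assume that $w_j/|w_j|\to u\in V^\perp$. By (7) and induction, $kw_j\in\Gamma$ for all integers $k$ with $|kw_j|<r$. Since $\Gamma$ is closed, $tu\in\Gamma$ for $|t|<r$. Orthogonality and (7) now give $(V+\mathbb Ru)\cap B_r\subset\Gamma$, contradicting maximality. Hence $B_r\subset\Gamma$.

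*Step 2: an upper bound for the measure of small balls.* Write $|A|$ for Lebesgue measure and $\bar B(a,\varepsilon)$ for closed balls. Put
$$A^\varepsilon=A+\bar B(0,\varepsilon),\qquad b_\varepsilon=|\bar B(0,\varepsilon)|,\qquad m_\varepsilon=\sup_a m(\bar B(a,\varepsilon)).$$
We claim that
$$m(C)\,b_\varepsilon\le m_\varepsilon|C^\varepsilon|,\qquad \delta^5m_\varepsilon|C_5^\varepsilon|\le2^db_\varepsilon,\qquad|\Gamma|\,|C^\varepsilon|\le|C_5^\varepsilon|^2.\tag{8}$$

For the first inequality, integrate $m(\bar B(a,\varepsilon))$ over $a\in C^\varepsilon$ and use Fubini.

For the second, fix $a$. If $a'\in a+5x-C_5^\varepsilon$, then $\bar B(a',2\varepsilon)$ contains $\bar B(a,\varepsilon)+5x-y$ for some $y\in C_5$. By (6), $m(\bar B(a',2\varepsilon))\ge\delta^5m(\bar B(a,\varepsilon))$. Integrate over these $a'$ and take the supremum over $a$.

For the third, let $w=y-y'$ with $y,y'\in C_4$. Then $C_5^\varepsilon\cap(C_5^\varepsilon+w)$ contains $y+C^\varepsilon$. Integrate the volume of this intersection over $w\in\Gamma$.

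Together, the inequalities (8) give
$$|\Gamma|\le\frac{4^d}{\delta^{10}m(C)}\cdot\frac{b_\varepsilon}{m_\varepsilon}.$$
By Step 1, $m_\varepsilon=O(\varepsilon^d)$.

*Step 3: a contradiction.* Let $G$ be a centred Gaussian vector whose covariance is the Gaussian covariance of $Z$, possibly zero. The Lévy–Khintchine formula gives $\varepsilon^2\psi_Z(u/\varepsilon)\to\frac12\mathbb E\langle u,G\rangle^2$. Hence $\varepsilon^{-1}Z_{\varepsilon^2t}$ converges in law to $\sqrt t\,G$. By a change of variables and Fatou's lemma,
$$\liminf_{\varepsilon\downarrow0}\varepsilon^{-2}m_\varepsilon\ge\int_0^\infty\mathbb P(\sqrt t\,|G|<1)\,dt=\mathbb E|G|^{-2}.$$
The right side is always positive, and it is infinite when $d=2$. This contradicts Step 2 for every $d\ge2$. ∎

### 4.3. Conclusion

*Proof of Theorem B.* If $d(L)=0$, then $L$ is clearly hit. If $L$ is not polar, then (F2) and Proposition 4 give $d(L)<\infty$. It remains to treat $1\le d(L)<\infty$.

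Choose $F$ of dimension $d(L)$ with $\mu(L+F)>0$. Minimality gives $L\cap F=\{0\}$. By Lusin–Souslin, $N=L\oplus F$ is Borel, and so is the projection $\pi:N\to F$ along $L$. The image of $\mu|_N$ under $\mathrm{id}-\pi$ charges a disc $K_1\subset L$. So $\mu(K)>0$ for $K=K_1+B$, where $B$ is a large closed ball of $F$ centred at $0$.

Addition is a continuous bijection between the compact sets $K_1\times B$ and $K$. Thus $\pi$ is continuous on $K$, and hence on every finite union of sets $y+4K$ with $y\in N$. Lemma 2 gives $X=Y+J$ with $Y$ staying in $N$, and shows that $Z=\pi(Y)$ is càdlàg. Since $\pi$ is linear and Borel, $Z$ is a Lévy process in $F$.

The subspace $L$ is polar for $X$ if and only if it is polar for $Y$. Indeed, if it is polar for $Y$, condition on $J$, whose path takes countably many values. If $Y$ hits $x+L$, it does so before some fixed time with positive probability. Independently, $J$ vanishes up to that time with positive probability.

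A coset $x+L$ with $x\notin N$ is never visited by $Y$. For $x\in N$, we have $Y_t\in x+L$ if and only if $Z_t=\pi x$. Therefore $L$ is polar for $X$ if and only if $Z$ hits no point.

The resolvent measure of $Z$ charges no proper subspace $F'$ of $F$. Otherwise the inequality
$$\mathbb P(X_t\in L+F')\ge\mathbb P(Z_t\in F')\,\mathbb P(J_t=0)$$
would give $\mu(L+F')>0$, contradicting minimality. If $d(L)\ge2$, Proposition 5 now shows that $L$ is polar. If $d(L)=1$, the resolvent measure of $Z$ does not charge $\{0\}$. So $Z$ is not compound Poisson, and (F3) applies. ∎

*Proof of Corollary C.* (a) The space $H$ is convexly regular by Lemma 1, so it suffices to exclude $d(H)=1$. Given $h\notin H$, Theorem A provides $E_K\supset H$ with $\mu(E_K)=1$ and $h\notin E_K$. Then $(H+\mathbb Rh)\cap E_K=H$, so $\mu(H+\mathbb Rh)=\mu(H)$.

(b) For necessity, apply Theorem B to $L=\{0\}$. If $d(L)=0$, Lemma 2 shows that $X$ is compound Poisson. For sufficiency, $Zh$ hits a point, and $J$ independently vanishes on any given bounded interval with positive probability. ∎

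## 5. Brownian motion: proof of Theorem D(a)

Let $X=W$ be Brownian motion with $W_1\sim\gamma$. By scaling, $\mu(N)=\gamma(N)$ for Borel subspaces $N$. We use the following standard facts; see [4, Chapters 2, 3 and 5] and [13, Chapter IV].

**(G1)** Borel subspaces, and Borel sets invariant under translation by $H$, have measure $0$ or $1$. A Borel subspace of full measure contains $H$, and every Borel linear functional on it is an $L^2(\gamma)$-limit of elements of $E'$. The unit ball of $H$ is compact in $E$.

**(G2)** Write $u=\sum_{n\ge0}u_n$ for the Wiener chaos expansion. The Sobolev space $\mathbb D$ has norm
$$\|u\|_{\mathbb D}^2=\sum_n(1+n)\|u_n\|_2^2=\int(u^2+|\nabla u|_H^2)\,d\gamma.$$
A bounded Borel function $u$ that is 1-Lipschitz along $H$ belongs to $\mathbb D$, and $|\nabla u|_H\le1_{\{u\ne0\}}$ a.e. If $G,G'$ are independent with law $\gamma$, then for $f\in L^2(\gamma)$ and $|r|\le1$,
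$$\mathbb E f(G)f\big(rG+\sqrt{1-r^2}\,G'\big)=\sum_nr^n\|f_n\|_2^2.$$

**(G3)** For open $O$, put $\operatorname{Cap}(O)=\inf\{\|u\|_{\mathbb D}^2:u\ge1\text{ a.e. on }O\}$. For other sets, take the infimum over open supersets. A set of capacity zero is almost surely never visited by the stationary Ornstein–Uhlenbeck process $e^{-s}W_{e^{2s}}$, $s\in\mathbb R$.

**Step 1: a non-polar Borel subspace has $d(L)<\infty$.** Suppose that $W$ hits $x+L$. Then the Ornstein–Uhlenbeck process visits $L+\mathbb Rx$ with positive probability. By the section argument of (F2), the same holds for some compact $A\subset L+\mathbb Rx$. By (G3), $\kappa:=\operatorname{Cap}(A)>0$. We show that a random Gaussian 2-sphere meets $A$ with positive probability.

Let $O\supset A$ be open. Then $\operatorname{Cap}(O)\ge\kappa$, so $\gamma(O)>0$. Let $\mathcal P$ be the set of probability densities $f\in L^2(\gamma)$ that vanish off $O$. Put $\mathcal Rf=\sum_nf_n/(1+n)$, so that $\langle u,\mathcal Rf\rangle_{\mathbb D}=\int uf\,d\gamma$.

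Let $w$ be the element of least norm in the closure in $\mathbb D$ of the convex set $\mathcal R\mathcal P$. It is nonzero, because $\int w\,d\gamma=1$. Minimality gives $\int wf\,d\gamma\ge\|w\|_{\mathbb D}^2$ for all $f\in\mathcal P$. Hence $w\ge\|w\|_{\mathbb D}^2$ a.e. on $O$, and so $\kappa\le\|w\|_{\mathbb D}^{-2}$. Consequently some $f\in\mathcal P$ satisfies
$$\sum_n\frac{\|f_n\|_2^2}{1+n}=\|\mathcal Rf\|_{\mathbb D}^2\le\frac2\kappa.$$

Let $G_1,G_2,G_3$ be independent with law $\gamma$. For $c$ in the unit sphere $S^2\subset\mathbb R^3$, put $G(c)=\sum_ic_iG_i$. Let $I$ be the average of $f(G(c))$ over $S^2$, so that $\mathbb EI=1$. The inner product of two independent uniform points of $S^2$ is uniform on $[-1,1]$. By (G2),
$$\mathbb EI^2=\frac12\int_{-1}^1\sum_nr^n\|f_n\|_2^2\,dr\le\frac2\kappa.$$
By Cauchy–Schwarz, $G(S^2)$ meets $O$ with probability at least $\kappa/2$. Let $O$ run through the $1/j$-neighbourhoods of $A$. Since $G(S^2)$ is compact, it meets $A$ with probability at least $\kappa/2$.

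On that event, some $G_i$ lies in $\mathbb RA$ plus the span of the other two. By symmetry and Fubini, there are $g_1,g_2\in E$ with
$$\gamma(L+\operatorname{span}\{x,g_1,g_2\})>0.$$

**Step 2: $W$ never leaves a Borel subspace $N$ of full measure.** This is a standard argument of quasi-sure analysis. Choose a compact $A\subset N$ with $\gamma(A)>0$, and put
$$\rho(z)=\inf\{|h|_H:h\in H,\ z-h\in A\}.$$
By (G1), the sets $\{\rho\le j\}$ are compact subsets of $N$, and their union $A+H$ has full measure. The function $\min(1,(\rho-j)^+)$ is 1-Lipschitz along $H$. It equals $1$ on the open set $\{\rho>j+1\}\supset E\setminus N$. By (G2),
$$\operatorname{Cap}(E\setminus N)\le2\gamma(\rho>j)\to0.$$
Since $N$ is invariant under dilations, (G3) proves the claim.

**Step 3: conclusion.** By Step 1 we may assume that $d(L)<\infty$. Choose $F$ of dimension $d(L)$ with $\gamma(L\oplus F)=1$, and let $\pi:L\oplus F\to F$ be the Borel projection. By (G1), there are continuous linear maps $\pi_j:E\to F$ with $\|\pi_j-\pi\|_{L^2(\gamma)}\le2^{-j}$. By Doob's inequality, $\pi_j(W)$ converges almost surely, locally uniformly in time, to a centred Brownian motion $Z$ in $F$.

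The set $\{z\in L\oplus F:\pi_jz\to\pi z\}$ is a Borel subspace of full measure. By Step 2, almost surely $W_t\in L\oplus F$ and $\pi(W_t)=Z_t$ for all $t$. Minimality of $F$ shows that $Z$ is nondegenerate. So $L$ is non-polar if and only if Brownian motion in dimension $d(L)$ hits a point. This happens exactly when $d(L)\le1$. ∎

## 6. A counterexample: proof of Theorem D(b)

Lévy processes on totally disconnected groups can hit points; see Evans [8]. We realize such a process on the 2-adic integers $\mathbb Z_2$ inside a quotient $E/L$.

Let $E$ be the Hilbert space of real sequences $(z_n)_{n\ge0}$ with $\|z\|^2=\sum_n256^{-n}z_n^2<\infty$. The boxes
$$Q_r=\{z:|z_n|\le r8^n\text{ for all }n\},\qquad r\in\mathbb N,$$
are compact, and their topology is that of coordinatewise convergence.

Let the coordinates of $X$ be independent Poisson processes $X^{(n)}$ with rates $4^n$. Since $\mathbb E\sum_n8^{-n}X_t^{(n)}<\infty$, on each bounded time interval the path lies in a box. So $X$ is a càdlàg Lévy process in $E$, with jumps of norm at most $1$.

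Let $\mathcal G$ be the group of integer sequences in $\bigcup_rQ_r$. Define
$$\theta:\mathcal G\to\mathbb Z_2,\quad\theta(k)=\sum_n2^nk_n,\qquad L=\operatorname{span}_{\mathbb R}(\ker\theta).$$
The homomorphism $\theta$ is onto, and it is continuous on each compact set $\mathcal G\cap Q_r$. Hence $\ker\theta$ and $L$ are σ-compact, and $\xi=\theta(X)$ is a Lévy process in $\mathbb Z_2$. Let $m$ be its resolvent measure.

For each $j\ge0$, the group $\mathbb Z_2$ has $2^j$ characters $\chi$ of order $2^{j+1}$. They satisfy $\chi(2^j)=-1$. So the exponent $\Psi(\chi)=\sum_n4^n(1-\chi(2^n))$ of $\xi$ has real part at least $2\cdot4^j$. Therefore
$$\sum_\chi|\widehat m(\chi)|=\sum_\chi\frac1{|1+\Psi(\chi)|}\le1+\sum_{j\ge0}\frac{2^j}{2\cdot4^j}=2.$$
Thus $m$ has a density bounded by $2$ with respect to the Haar probability measure $da$.

**$L$ is not polar.** Let $D_j(a)$ be the entrance time of $\xi$ into $a+2^j\mathbb Z_2$. The strong Markov property gives
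$$m(a+2^j\mathbb Z_2)=\mathbb Ee^{-D_j(a)}\,m(2^j\mathbb Z_2)\le2^{1-j}\,\mathbb Ee^{-D_j(a)}.$$
Integrating over $a$ gives $\int\mathbb Ee^{-D_j(a)}\,da\ge1/2$. By quasi-left-continuity, $D_j(a)$ increases almost surely to the entrance time into $\{a\}$. Hence $\xi$ hits some point $a\ne0$. If $\theta(x)=a$, then $X$ hits $x+\ker\theta\subset x+L$.

**$d(L)=\infty$.** Suppose that $k^1,\dots,k^s\in\mathcal G$ are linearly dependent modulo $L$. Write
$$\sum_ic_ik^i=\sum_jb_jg^j,\qquad g^j\in\ker\theta,$$
with real coefficients and, say, $c_1\ne0$. Apply to each coordinate of this identity a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ sending $c_1$ to $1$. Then clear denominators and apply $\theta$. This gives a nontrivial integer relation among the $\theta(k^i)$.

It follows that, for finite-dimensional $F$, the set $\theta(\mathcal G\cap(L+F))$ spans a $\mathbb Q$-subspace of $\mathbb Q_2$ of dimension at most $\dim F$. In particular this set is countable. Since $\mu(\mathcal G)=1$ and $m$ has no atoms, $\mu(L+F)=0$. ∎
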